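\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lcl}{L^{\mathrm{cl}}_{\sigma,1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\textbf{A SHORT PROOF OF SEMICLASSICAL BOUNDS\\[.3em]
FOR MAGNETIC HOLES}}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract.} We give a short proof of the
Lieb--Thirring-type inequalities of Barseghyan, Exner,
Kova\v{r}\'{\i}k and Weidl for a particle bound by a local weakening of
a homogeneous magnetic field. It rests on the observation that, in the
plane, the sum of the binding energies is controlled by the missing
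flux. The argument needs neither radial symmetry nor a small flux, and
it improves the constants. We also shorten the proof of their
partial-wave estimate, and show that their Berezin-type inequality for
a constant field $B_0$ holds for $\Lambda\ge 2B_0$ but fails for
$B_0<\Lambda<2B_0$.

\section{Introduction}\label{s:intro}

Let $\mathcal H(B)=(i\nabla+A)^2$ be the magnetic Laplacian in
$L^2(\R^3)$ with the field $B=\mathrm{rot}\,A$. If the field is
homogeneous, $B=(0,0,B_0)$ with $B_0>0$, the spectrum is $[B_0,\infty)$.
A region of weaker field, a magnetic `hole', can produce eigenvalues
below $B_0$, and one would like to estimate their moments by the size of
the hole.

Such estimates were found by Barseghyan, Exner, Kova\v{r}\'{\i}k and
Weidl \cite{BEKW} for fields with the third component
$B_0-\omega(x_3)\,g\big(\sqrt{x_1^2+x_2^2}\,\big)$. Their final results,
\cite[Thms.~7.3, 7.5, 7.6]{BEKW}, have the form
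\begin{equation}\label{goal}
\tr(\mathcal H(B)-B_0)_-^\sigma\le
\mathrm{const}\cdot B_0^{\sigma+\frac12}
\int_\R\omega(x_3)^{\sigma+\frac12}\dd x_3
\end{equation}
with explicit constants. They cover profiles $g$ with a power-like
decay, a Gaussian decay, or a compact support, provided that at most one
flux quantum is missing from each horizontal plane. The proof goes
through a two-dimensional estimate \cite[Thm.~6.1]{BEKW}, obtained by a
partial-wave analysis, whose right-hand side is an infinite series of
matrix elements. These are then bounded, separately for each profile,
with the help of Gamma functions and Stirling's formula. We know of no
other published proof.

Our main aim is to derive (\ref{goal}) without any of these steps. We
show that the planar magnetic Laplacian $H(B)$ with an arbitrary bounded
field satisfies
\begin{equation}\label{key}
\tr(H(B)-B_0)_-\le\frac{\e B_0}{4\pi}\int_{\R^2}(B_0-B)_+\dd x\,.
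\end{equation}
The three theorems then follow at once, since all one has to know about
$g$ is its integral. The two ingredients of (\ref{key}) are classical,
namely the inequality $H(B)\ge B$ and the diamagnetic bound on the heat
semigroup \cite{AHS78,Si79}. Using the latter to control the states
below a given energy is also a standard device, see for instance
\cite[Sec.~2.3]{Fr09}, and \cite{Er93} for related bounds on the density
of Pauli zero modes. We have not found the combination (\ref{key}) in
the literature.

The paper is arranged as follows. In Sec.~\ref{s:red} we recall the
dimensional reduction of Laptev and Weidl \cite{LW00}, which we use in
the same way as \cite{BEKW}. Inequality (\ref{key}) is proved in
Sec.~\ref{s:gen} and the three-dimensional bounds in Sec.~\ref{s:3d}.
These parts make up the new proof of (\ref{goal}).

We also treat the two planar theorems on which \cite{BEKW} is built,
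although (\ref{goal}) no longer depends on either. In Sec.~\ref{s:rad}
we prove the partial-wave estimate with a better constant and for twice
the range of fluxes. The simplification is more modest there, because we
keep the spectral-gap idea of the original proof. Sec.~\ref{s:ber}
concerns the Berezin-type inequality \cite[Thm.~3.2]{BEKW}. That one
cannot be proved in full, as it is false on a part of the stated range.
On the remaining part it follows from a known bound \cite{ELV00,FLW09},
whose proof we reproduce and do not claim to simplify.

\section{Reduction to two dimensions}\label{s:red}

All vector potentials below are real and locally bounded, and magnetic
Laplacians are defined by closing the form $\|(i\nabla+A)u\|^2$ on
$C_0^\infty$. Two such potentials on the whole space with the same field
give unitarily equivalent operators, so we label the operators by the
field. We write $x_\pm=\max\{\pm x,0\}$.

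We shall use the following result \cite[Secs.~2.3--2.4]{LW00}. If
$W(\cdot)$ is a measurable family of non-negative bounded operators on a
separable Hilbert space and $\sigma\ge\frac32$, then
\[
\tr\Big(-\frac{\mathrm d^2}{\mathrm ds^2}-W(s)\Big)_-^\sigma
\le\Lcl\int_\R\tr W(s)^{\sigma+\frac12}\dd s\,,\qquad
\Lcl=\frac{\Gamma(\sigma+1)}{2\sqrt\pi\,\Gamma(\sigma+\frac32)}\,,
\]
whenever the right-hand side is finite.

Let $A=(A_1,A_2,0)$. For a fixed $x_3$ the potential $(A_1,A_2)$ defines
the planar operator $H(B_3(\cdot,x_3))$, where
$B_3=\partial_1A_2-\partial_2A_1$. Put
$W(x_3)=(H(B_3(\cdot,x_3))-B_0)_-$.\footnote{This family is measurable.
Indeed, if $q_{x_3}$ is the planar form, then
$(v,(H(B_3(\cdot,x_3))+1)^{-1}v)$ is the supremum of
$2\,\mathrm{Re}(v,u)-q_{x_3}[u]-\|u\|^2$ over a fixed countable set of
test functions $u$.} Then $0\le W(x_3)\le B_0$ and
$\mathcal H(B)-B_0\ge-\partial_3^2-W(x_3)$ in the sense of forms. By the
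variational principle,
\begin{equation}\label{reduction}
\tr(\mathcal H(B)-B_0)_-^\sigma\le\Lcl\int_\R
\tr\big(H(B_3(\cdot,x_3))-B_0\big)_-^{\sigma+\frac12}\dd x_3\,,
\qquad\sigma\ge\tfrac32\,.
\end{equation}

\section{Spectral estimates for a perturbed field in the plane}

\subsection{Arbitrary magnetic field}\label{s:gen}

Consider $H(B)=(i\nabla+A)^2$ in $L^2(\R^2)$ with
$B=\partial_1A_2-\partial_2A_1\in L^\infty(\R^2)$. Given $B_0>0$, we
denote the missing flux by
\begin{equation}\label{alpha}
\alpha=\frac1{2\pi}\int_{\R^2}(B_0-B)_+\dd x\,.
\end{equation}

\begin{theorem}\label{thm:main}
For any $\gamma\ge1$ we have
\begin{align}
\tr(H(B)-B_0)_-^\gamma&\le\frac{\e B_0}{4\pi}
\int_{\R^2}(B_0-B)_+^\gamma\dd x\,,\label{LT}\\
\tr(H(B)-B_0)_-^\gamma&\le\Big(\frac{\e}{2}\,\alpha B_0\Big)^\gamma.
\label{flux}
\end{align}
If one of the right-hand sides is finite, the spectrum below $B_0$ is
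discrete.
\end{theorem}

\begin{proof}
Write $H=H(B)$ and $\Pi_j=i\partial_j+A_j$. An integration by parts
gives
$\|(i\nabla+A)u\|^2=\|(\Pi_1+i\Pi_2)u\|^2+\int B|u|^2\dd x$ for
$u\in C_0^\infty(\R^2)$, and therefore
\begin{equation}\label{pauli}
H\ge B\,.
\end{equation}
We shall also use the diamagnetic inequality \cite{Si79}, which states
that $|\e^{-\tau H}v|\le\e^{\tau\Delta}|v|$ a.e.\ for all
$v\in L^2(\R^2)$ and $\tau>0$.

Let $\mathcal E$ be the spectral subspace of $H$ corresponding to
$[0,B_0)$. Any $u\in\mathcal E$ equals $\e^{-\tau H}v$ with
$\|v\|\le\e^{\tau B_0}\|u\|$. The free heat kernel has the $L^2$ norm
$(8\pi\tau)^{-1/2}$, so the Schwarz inequality with $\tau=1/(2B_0)$
yields
\[
\|u\|_\infty^2\le\frac{\e^{2\tau B_0}}{8\pi\tau}\,\|u\|^2
=\frac{\e B_0}{4\pi}\,\|u\|^2,\qquad u\in\mathcal E\,.
\]
Let $u_1,\dots,u_N\in\mathcal E$ be orthonormal. Taking the supremum
over a countable dense set of unit vectors $c\in\mathbb C^N$ we get
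\begin{equation}\label{density}
\sum_{j=1}^N|u_j(x)|^2=\sup_c\Big|\sum_{j=1}^Nc_ju_j(x)\Big|^2
\le\frac{\e B_0}{4\pi}\qquad\text{for a.e. }x\,.
\end{equation}
By (\ref{pauli}) the numbers $E_j=(u_j,(B_0-H)u_j)$ satisfy
$0\le E_j\le\int(B_0-B)_+|u_j|^2\dd x$. Jensen's inequality and
(\ref{density}) thus give
\[
\sum_{j=1}^NE_j^\gamma\le\int_{\R^2}(B_0-B)_+^\gamma
\sum_{j=1}^N|u_j|^2\dd x
\le\frac{\e B_0}{4\pi}\int_{\R^2}(B_0-B)_+^\gamma\dd x\,.
\]
If the last integral is finite, this bounds the dimension of the
spectral subspace of $[0,B_0-\delta]$ for each $\delta>0$. Hence the
spectrum below $B_0$ is discrete, and choosing the $u_j$ to be
eigenfunctions we obtain (\ref{LT}). Inequality (\ref{flux}) follows
from the case $\gamma=1$, because
$\sum_jE_j^\gamma\le(\sum_jE_j)^\gamma$.
\end{proof}

\subsection{Radial perturbation}\label{s:rad}

Now let $B(x)=B_0-g(|x|)$ with $0\le g\le B_0$, so that
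$\alpha=\int_0^\infty g(r)\,r\dd r$. We put
\[
t=\frac{B_0r^2}{2}\,,\qquad\varphi(r)=\int_0^rg(s)\,s\dd s\,,
\]
and note that $0\le\varphi\le\min\{t,\alpha\}$. For $k=0,1,2,\dots$ we
define, as in \cite{BEKW},
\[
V_k=\frac{\varphi\,(2k+\varphi)}{r^2}-B_0\varphi\,,\qquad
\psi_k=\Big(B_0\,\frac{t^k\e^{-t}}{k!}\Big)^{1/2},\qquad
\Lambda_k=(\psi_k,(V_k)_-\psi_k)\,,
\]
with the scalar product of $L^2(\R_+,r\dd r)$. For $\alpha\le1$ the
constant in the next theorem is at most $2^\gamma$, which gives
\cite[Thm.~6.1]{BEKW}.

\begin{theorem}\label{thm:rad}
If $\alpha<2$, then
\begin{equation}\label{radial}
\tr(H(B)-B_0)_-^\gamma\le\Big(\frac2{2-\alpha}\Big)^\gamma
\sum_{k=0}^\infty\Lambda_k^\gamma\,,\qquad\gamma\ge0\,.
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\alpha>0$. In the circular gauge $H(B)$ is the orthogonal
sum of the Friedrichs extensions of
\[
h_k(B)=-\partial_r^2-\frac1r\,\partial_r+\frac{(t-k-\varphi)^2}{r^2}\,,
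\qquad k\in\mathbb Z\,,
\]
in $L^2(\R_+,r\dd r)$. For $k\ge0$ the spectrum of $h_k(B_0)$ consists
of the simple eigenvalues $B_0,3B_0,5B_0,\dots$, and $\psi_k$ is the
normalized ground state \cite{Fo28}. For $m\ge1$ we have
$\varphi\le2\min\{t,m\}$, that is, $t+m-\varphi\ge|t-m|$. Thus
$h_{-m}(B)\ge h_m(B_0)\ge B_0$, and negative $k$ do not contribute.

Let $k\ge0$. Then $h_k(B)=h_k(B_0)+V_k$ and $(V_k)_-\le\alpha B_0$.
Write a function from the form domain as $u=c\,\psi_k+v$ with
$v\perp\psi_k$. By convexity,
$|u|^2\le\frac2{2-\alpha}|c|^2\psi_k^2+\frac2\alpha|v|^2$ pointwise, and
so
\[
(u,(V_k)_-u)\le\frac{2\Lambda_k}{2-\alpha}\,|c|^2+2B_0\|v\|^2
\le\frac{2\Lambda_k}{2-\alpha}\,|c|^2+\big(u,(h_k(B_0)-B_0)u\big)\,.
\]
Hence $h_k(B)-B_0$ is bounded from below by the rank-one operator
$-\frac{2\Lambda_k}{2-\alpha}(\psi_k,\cdot)\psi_k$. It has therefore at
most one negative eigenvalue, of modulus at most
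$\frac{2\Lambda_k}{2-\alpha}$, and it remains to sum over $k$.
\end{proof}

\subsection{Comparison with known bounds}

Unless $\alpha=0$, the series in (\ref{radial}) diverges for
$\gamma\le2$. Indeed, $(V_k)_-=B_0\varphi\,(t-k-\varphi/2)_+/t$, and
with respect to $\psi_k^2\,r\dd r$ the variable $t$ has the Gamma
distribution with parameter $k+1$. The central limit theorem and Fatou's
lemma give
$\liminf_k\sqrt k\,\Lambda_k\ge\alpha B_0/\sqrt{2\pi}$. In contrast,
(\ref{flux}) is finite for every $\gamma\ge1$ as soon as the missing
flux is finite.

The factor $\e/2\approx1.36$ in (\ref{flux}) cannot be replaced by a
number smaller than one. To see this, replace $g$ by $\delta g$ and use
the trial functions $(2\pi)^{-1/2}\psi_k(r)\,\e^{ik\vartheta}$,
$0\le k\le N$. Since $(\psi_k^2)'=(2k/r-B_0r)\psi_k^2$, an integration
by parts gives
\[
\tr\big(H(B_0-\delta g)-B_0\big)_-\ge
\delta\sum_{k=0}^N(\psi_k,g\psi_k)-\mathcal O(\delta^2)
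\qquad\text{as }\delta\to0\,.
\]
As $\sum_k\psi_k^2=B_0$, the sum tends to $\alpha B_0$ when
$N\to\infty$.

One can also regard $H(B)-B_0$ as a component $H(B)-B$ of the Pauli
operator perturbed by the potential $B-B_0$. From this point of view
(\ref{LT}) is related to the magnetic Lieb--Thirring inequalities of
\cite{LSY94,Er95}; see \cite{FK24} for a recent account. Those allow an
arbitrary potential and are considerably harder. Here the potential is
tied to the field, so the bound states are low-energy states of $H(B)$
itself and the crude estimate (\ref{density}) suffices. For the
asymptotic distribution of the eigenvalues near $B_0$ see \cite{RT09}.

\section{Three dimensions: magnetic `holes'}\label{s:3d}

\subsection{Lieb--Thirring-type inequalities}

We state the results first, beginning with a bound that requires no
symmetry. By $\alpha(x_3)$ we denote the missing flux (\ref{alpha}) of
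the planar field $B_3(\cdot,x_3)$. Throughout this section
\[
\sigma\ge\tfrac32\qquad\text{and}\qquad\gamma=\sigma+\tfrac12\,.
\]

\begin{theorem}\label{thm:3d}
Let $A=(A_1,A_2,0)$ be locally bounded, with $B_3$ bounded. Then
\begin{align}
\tr(\mathcal H(B)-B_0)_-^\sigma&\le\Lcl\,\frac{\e B_0}{4\pi}
\int_{\R^3}(B_0-B_3)_+^\gamma\dd x\,,\nonumber\\
\tr(\mathcal H(B)-B_0)_-^\sigma&\le\Lcl\Big(\frac{\e B_0}2\Big)^\gamma
\int_\R\alpha(x_3)^\gamma\dd x_3\,.\label{flux3}
\end{align}
\end{theorem}

The holes considered in \cite{BEKW} are generated by
\begin{equation}\label{hole}
\begin{gathered}
A=\big(0,\;B_0x_1-\omega(x_3)f(x_1,x_2),\;0\big)\,,\\
f(x_1,x_2)=-\int_{x_1}^\infty g\Big(\sqrt{s^2+x_2^2}\,\Big)\dd s\,.
\end{gathered}
\end{equation}
We assume only that $\omega$ and $g$ are bounded and non-negative, with
$\int_0^\infty g(r)\,r\dd r<\infty$. Splitting the integral at $|s|=1$
shows that $f$ is then bounded. Moreover,
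\begin{equation}\label{B3}
B_3=B_0-\omega(x_3)\,g\Big(\sqrt{x_1^2+x_2^2}\,\Big),\qquad
\alpha(x_3)=\omega(x_3)\int_0^\infty g(r)\,r\dd r\,.
\end{equation}

\begin{theorem}\label{thm:cases}
Let $A$ be given by (\ref{hole}). Assume one of the following
conditions, and define $\kappa$ accordingly:
\begin{enumerate}[\upshape(a)]
\item $g(r)\le B_0(1+\sqrt{B_0}\,r)^{-2\beta}$ with $\beta>1$, and
$\kappa=1/(\beta-1)$;
\item $g(r)\le B_0\,\e^{-\varepsilon B_0r^2}$ with $\varepsilon>0$, and
$\kappa=1/\varepsilon$;
\item $g\le B_0\,\chi_{[0,R]}$ with $R>0$, and $\kappa=B_0R^2$.
\end{enumerate}
Then
\begin{equation}\label{cases}
\tr(\mathcal H(B)-B_0)_-^\sigma\le\Big(\frac\e4\Big)^\gamma\,\Lcl\,
(\kappa B_0)^\gamma\int_\R\omega(x_3)^\gamma\dd x_3\,.
\end{equation}
\end{theorem}

\begin{remark}
Theorems 7.3, 7.5 and 7.6 of \cite{BEKW} assert (\ref{cases}) in the
cases (a), (b) and (c), respectively, with $(\e/4)^\gamma$ replaced by
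the numbers which read in their notation
\[
2^\gamma K(\beta,\gamma)\,,\qquad G(\varepsilon,\sigma)\,,\qquad
(B_0R^2)^{-\gamma}J(B_0,\sigma)\,.
\]
By definition, each of these equals $1$ plus a series with positive
terms. Since $\e/4<1$, Theorem~\ref{thm:cases} implies all three
statements. Their hypotheses $\kappa\|\omega\|_\infty\le2$ and
$\|\omega\|_\infty\|g\|_\infty\le B_0$ are not needed, and neither is
the condition $\sigma>\frac{3-\beta}{2\beta-2}$ in case (a).
\end{remark}

The last statement contains \cite[Thm.~7.2]{BEKW}.

\begin{theorem}\label{thm:rad3}
Let $A$ be given by (\ref{hole}), with
$\|\omega\|_\infty\|g\|_\infty\le B_0$ and $\alpha(x_3)<2$ for all
$x_3$. Let $\Lambda_k(x_3)$ be the numbers of Sec.~\ref{s:rad} for the
profile $\omega(x_3)g$. Then
\[
\tr(\mathcal H(B)-B_0)_-^\sigma\le\Lcl\int_\R
\Big(\frac2{2-\alpha(x_3)}\Big)^\gamma
\sum_{k=0}^\infty\Lambda_k(x_3)^\gamma\dd x_3\,.
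\]
\end{theorem}

\subsection{The proofs}

\begin{proof}[Proof of Theorems \ref{thm:3d} and \ref{thm:rad3}]
Insert (\ref{LT}), (\ref{flux}) and (\ref{radial}), respectively, into
(\ref{reduction}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cases}]
In the three cases, the substitution $s=\sqrt{B_0}\,r$ bounds
$\int_0^\infty g(r)\,r\dd r$ by
\[
\int_0^\infty(1+s)^{1-2\beta}\dd s\,,\qquad
\int_0^\infty\e^{-\varepsilon s^2}s\dd s\,,\qquad
\int_0^{\sqrt{B_0}R}s\dd s\,,
\]
and each of these integrals equals $\kappa/2$. By (\ref{B3}) we have
$\alpha(x_3)\le\kappa\,\omega(x_3)/2$, so (\ref{flux3}) gives
(\ref{cases}).
\end{proof}

\section{The Berezin-type inequality for a constant field}\label{s:ber}

Let $A$ generate the constant field $B_0>0$ in $\R^2$, and let $H_D$ be
the corresponding Dirichlet operator on an open set $D\subset\R^2$ of
finite measure. For $\Lambda>B_0$ put
\[
M(\Lambda)=\frac{\Lambda^2-B_0^2}{8\pi}
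+\frac{(\Lambda-B_0)B_0}{4\pi}\Big\{\frac{\Lambda+B_0}{2B_0}\Big\},
\]
where the braces denote the fractional part. According to
\cite[Thm.~3.2]{BEKW}, the inequality
\begin{equation}\label{ber}
\tr(\Lambda-H_D)_+\le|D|\,M(\Lambda)
\end{equation}
holds for every $\Lambda>B_0$. The correct range is smaller.

\begin{theorem}\label{thm:ber}
Inequality (\ref{ber}) holds for $\Lambda\ge2B_0$. For each
$\Lambda\in(B_0,2B_0)$ it fails on all sufficiently large squares. For
all $\Lambda>B_0$ and $\gamma\ge1$ we have
\begin{equation}\label{ber2}
\tr(\Lambda-H_D)_+^\gamma\le2\Lambda^{\gamma-1}|D|\,M(\Lambda)\,.
\end{equation}
\end{theorem}

\begin{proof}
We begin with the argument of \cite[Thm.~4.1]{FLW09}, which goes back to
\cite{ELV00}; see \cite{FLP25} for a refinement. Let $P_k$ be the
projection onto the Landau level $(2k-1)B_0$ in $L^2(\R^2)$. Its kernel
equals $B_0/2\pi$ on the diagonal, so the squared Hilbert--Schmidt norm
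of $P_k\chi_D$ is $B_0|D|/2\pi$. The orthonormal eigenfunctions $\phi_j$
of $H_D$, extended by zero, and their eigenvalues $\mu_j$ satisfy
\[
\Lambda-\mu_j=\sum_{k\ge1}\big(\Lambda-(2k-1)B_0\big)\|P_k\phi_j\|^2.
\]
Taking positive parts and summing over $j$ we get
\[
\tr(\Lambda-H_D)_+\le|D|\,S(\Lambda)\,,\qquad
S(\Lambda)=\frac{B_0}{2\pi}\sum_{k\ge1}\big(\Lambda-(2k-1)B_0\big)_+\,.
\]
Write $\Lambda=(2n-1+2\theta)B_0$ with an integer $n\ge1$ and
$0\le\theta<1$. Then
\[
S=\frac{B_0^2}{2\pi}\,n(n-1+2\theta)\,,\qquad
M=\frac{B_0^2}{2\pi}\,(n-1+\theta)(n+2\theta)\,,
\]
and consequently
\[
M-S=\frac{B_0^2}{2\pi}\,\theta\,(n-2+2\theta)
=\frac{B_0\,\theta}{2\pi}\,\big(\Lambda-(n+1)B_0\big)\,.
\]
This is non-negative if $n\ge2$, and also if $n=1$ and
$\Lambda\ge2B_0$, which proves the first claim. For $n=1$ we still have
$S\le2M$, because $2\theta\le2\theta(1+2\theta)$. Together with
$(\Lambda-\mu_j)_+\le\Lambda$ this gives (\ref{ber2}).

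Finally, let $B_0<\lambda<\Lambda<2B_0$, so that
$M(\Lambda)<S(\Lambda)$. By \cite[Prop.~3.1]{FLW09}, the number
$N_L(\lambda)$ of eigenvalues below $\lambda$ on a square $Q_L$ of side
$L$ satisfies $L^{-2}N_L(\lambda)\to B_0/2\pi$ as $L\to\infty$. Since
$\tr(\Lambda-H_{Q_L})_+\ge(\Lambda-\lambda)N_L(\lambda)$ and $\lambda$
can be taken arbitrarily close to $B_0$,
\[
\liminf_{L\to\infty}L^{-2}\tr(\Lambda-H_{Q_L})_+
\ge\frac{B_0(\Lambda-B_0)}{2\pi}=S(\Lambda)>M(\Lambda)\,.\qedhere
\]
\end{proof}

\begin{remark}
The gap in \cite{BEKW} is the inequality
$4B_0^2k^2-4B_0\Lambda k+\Lambda^2-B_0^2\ge0$, used there for $k\ge n$.
At $k=n$ its left-hand side equals $-4B_0^2\,\theta(1-\theta)$. The
application to three-dimensional domains in \cite[Sec.~5]{BEKW} relies
on (\ref{ber}) only through the final bound of \cite[Rem.~3.3]{BEKW}.
That bound is (\ref{ber2}) with the factor $2$ replaced by
$\gamma=\sigma+\frac12\ge2$, so it remains valid for all $\Lambda>B_0$.
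\end{remark}

\end{document}
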